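\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof for the $\sigma_2$-Nirenberg problem]{A short proof of existence and compactness for the $\sigma_2$-Nirenberg problem on $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and compactness theorem of Y.Y.~Li, H.~Lu and S.~Lu for the $\sigma_2$-Nirenberg problem on $\mathbb S^2$. The ellipticity condition alone implies a linear differential inequality on each great circle, and this inequality determines the profile of a concentrating metric. The profile and a Kazdan--Warner type identity give the $C^0$ estimate, and the same computation gives the degree. The proof needs no rescaling argument, no Liouville or B\^ocher type theorem in the plane, no local derivative estimate and no Lyapunov--Schmidt reduction.
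\end{abstract}

\maketitle

\section{Introduction}

Which functions on $\Sp$ are Gaussian curvatures of metrics conformal to the round metric $g$? This is the Nirenberg problem. For positive functions whose Laplacian does not vanish at critical points, a priori estimates and existence results go back to \cite{CY,Han,CGY}; see \cite{CY2,L95} for higher dimensions. The fully nonlinear analogue, in which the $\sigma_k$-curvature of $\mathbb S^n$ is prescribed, was treated in \cite{CHY} for $(n,k)=(4,2)$ and in \cite{LNW} for $n\ge3$, $k\ge n/2$. This paper gives a simpler proof of the two-dimensional result, which is due to Li, Lu and Lu \cite{LLL}.

The Schouten tensor of $g_u=e^ug$ is taken to be
\[
A_{g_u}=-\nabla^2u+\tfrac12\,du\otimes du-\tfrac14|\nabla u|^2g+g ,
\]
see \cite{EGM,LLL}. Let $\lambda=(\lambda_1,\lambda_2)$ be the eigenvalues of $g_u^{-1}A_{g_u}$, let $\sigma_2=\lambda_1\lambda_2$, and let $\Gamma_2=\{\lambda_1>0,\ \lambda_2>0\}$. The equation is
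\begin{equation}\label{eqn}
\sigma_2(g_u^{-1}A_{g_u})=K,\qquad \lambda(g_u^{-1}A_{g_u})\in\Gamma_2\quad\text{on }\Sp .
\end{equation}
Throughout, $K\in C^2(\Sp)$ is positive and satisfies
\begin{equation}\label{nondeg}
|\nabla K|+|\Delta K|>0\quad\text{on }\Sp .
\end{equation}
Its critical points then form two disjoint compact sets $\Crit_\pm(K)=\{\nabla K=0,\ \pm\Delta K>0\}$. We write $\deg(\nabla K,\Crit_-(K))$ for the degree of $\nabla K$ on a neighborhood of $\Crit_-(K)$ whose closure misses $\Crit_+(K)$. For a Morse function it is the sum of $\sgn\det\nabla^2K$ over $\Crit_-(K)$.

\begin{theo}[{\cite[Theorem 1.1]{LLL}}]\label{main}
Let $K\in C^2(\Sp)$ be positive and satisfy \eqref{nondeg}. Then every $C^2$ solution of \eqref{eqn} satisfies $\|u\|_{C^2(\Sp)}\le C$, with $C$ depending only on $K$. If in addition $\deg(\nabla K,\Crit_-(K))\neq1$, then \eqref{eqn} has a solution.
\end{theo}

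\begin{rema}
The only earlier proof we know is that of \cite{LLL}. It uses the Liouville theorem of \cite{LLL2}, a second Liouville theorem for viscosity solutions of the degenerate equation, local first and second derivative estimates, a B\^ocher type theorem, volume comparison, and a finite dimensional reduction. None of these is used here. Several of those results hold for more general equations, and we do not recover them.
\end{rema}

We regard $\Sp$ as the unit sphere in $\R^3$, with position vector $x$, and gradients as $\R^3$-valued functions. Derivatives and integrals refer to $(\Sp,g)$ unless stated otherwise. With $w=e^{-u/2}$ we have $g_u=w^{-2}g$ and
\begin{equation}\label{S}
g_u^{-1}A_{g_u}=S_w:=2w\nabla^2w+(w^2-|\nabla w|^2)I .
\end{equation}
Call $w\in C^2(\Sp)$ \emph{admissible} if $w>0$ and $S_w$ is positive definite. Equation \eqref{eqn} asks for an admissible $w$ with $\det S_w=K$.

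There are three ingredients. The first replaces the blow-up analysis and does not involve the equation.

\begin{prop}\label{profile}
Let $w$ be admissible, let $v=(w/\max w)^{1/2}$, and let $\epsilon=\min v=v(p)$. Then
\[
|\nabla v|\le\tfrac12\qquad\text{and}\qquad \bigl|\,v(x)-\tfrac12|x-p|\,\bigr|\le\epsilon\quad\text{on }\Sp .
\]
\end{prop}

Convexity was used by Viaclovsky \cite{V} to prove a Harnack inequality for metrics with positive definite Schouten tensor, with a sharp constant that he credits to P.~Guan. The round sphere is the borderline case in which that inequality fails, and Proposition \ref{profile} is what the same idea gives there. For $k>n/2$, $n\geq3$, the singular limits of admissible metrics were classified by Trudinger and Wang \cite{TW}.

The second ingredient is a Kazdan--Warner type identity.

\begin{prop}\label{KW}
If $w\in C^2(\Sp)$ is positive and $\det S_w\in C^1(\Sp)$, then
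\[
\int w^{-2}\,\nabla\det S_w=0\quad\text{in }\R^3 .
\]
\end{prop}

For smooth $w$ this is contained in \cite{LLL}; the prototype is in \cite{KaW}. We derive it from the vanishing of the vector area of a closed surface, as one derives the necessary condition in the Minkowski problem.

The third ingredient is Weyl's classical estimate for convex surfaces (see \cite{NW}), adapted to the tensor $A_{g_u}$.

\begin{prop}\label{Weyl}
Let $w$ be admissible, with $f=\det S_w\in C^2(\Sp)$. At a maximum point of $H=\tr S_w$,
\begin{equation}\label{Weylineq}
H(H^2-4f)\le-2fw^2\Delta\ln f .
\end{equation}
Moreover, the admissible solutions of $\det S_w=1$ are exactly the functions
\[
w_\xi(x)=\sqrt{1+|\xi|^2}-\xi\cdot x,\qquad \xi\in\R^3,
\]
and they satisfy $S_{w_\xi}=I$.
\end{prop}

The last assertion is known; it follows for instance from \cite{LLL2}.

Our strategy is as follows. By Proposition \ref{KW}, the vector
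\begin{equation}\label{G}
G(w):=\int w^{-2}\,\nabla K\in\R^3
\end{equation}
vanishes at solutions. When $\min w/\max w$ is small, Proposition \ref{profile} lets us expand $G(w)$ and shows that it does not vanish. This gives the $C^0$ estimate, and Proposition \ref{Weyl} gives the $C^2$ estimate. The use of the Kazdan--Warner identity against concentration, and the logarithmic term containing $\Delta K$, are familiar from \cite{CY,Han,CGY}. The point here is that the expansion holds for every admissible function.

For existence we deform $K$ to $1$, with estimates that are uniform along the deformation, as in \cite{CHY}. We add to the equation a multiple of $x\cdot G(w)$, which vanishes at solutions but keeps the solution set compact at the endpoint. The degree can then be computed at the endpoint itself. This is a variant of the treatment of Lagrange multipliers in \cite{CY2,CGY,L95,CHY}, where the degree is likewise identified with that of a finite dimensional map.

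The three propositions are proved in Section \ref{sec:adm}. The compactness part of Theorem \ref{main} is proved in Section \ref{sec:cpt}, and the existence part in Section \ref{sec:ex}.

\section{Estimates and an identity for admissible functions}\label{sec:adm}

\subsection{Preliminaries}
We rely on the following textbook results.

\begin{itemize}
\item[(E1)] Let $w$ be a $C^2$ solution of $\mathcal F(x,w,Dw,D^2w)=0$ in a planar domain, where $\mathcal F$ is $C^2$ and elliptic at $w$. Then $w\in W^{4,3}_{loc}$ \cite[Lemma 17.16]{GT}. Its interior $W^{4,3}$ norms are controlled by $\|w\|_{C^2}$, the ellipticity constants at $w$, and local $C^2$ bounds for $\mathcal F$. This is Nirenberg's $C^{2,\alpha}$ estimate \cite[\S17.3]{GT}, followed by the Schauder and $L^p$ estimates for the differentiated equation.

\item[(E2)] In dimension two, let $(a^{ij})$ be continuous and positive definite and let $b^i$ be bounded. A function $h\in W^{2,3}$ with $a^{ij}h_{ij}+b^ih_i\ge0$ a.e.\ is constant near any interior maximum point \cite[Theorem 9.6]{GT}. On $\Sp$, the operator $a^{ij}\nabla_{ij}-1:W^{2,3}\to L^3$ is an isomorphism, by the theory in \cite[Chapter 9]{GT}.

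\item[(D1)] The Leray--Schauder degree is additive and invariant under compact homotopies. The index of a zero with invertible derivative $T$ is $(-1)^\beta$, where $\beta$ is the total algebraic multiplicity of the negative eigenvalues of $T$ \cite[Chapter 2]{N}.

\item[(D2)] If a smooth map $\nu:\Sp\to\Sp$ has only nondegenerate fixed points, then $1+\deg\nu=\sum_{\nu(x)=x}\sgn\det(I-d\nu_x)$. This is the Lefschetz formula \cite[Chapter VII]{D}.
\end{itemize}

\subsection{The profile of an admissible function}

\begin{proof}[Proof of Proposition \ref{profile}]
Since $S_{cw}=c^2S_w$, we may assume $w=v^2$. Let $\gamma$ be a unit speed great circle and let $y=v\circ\gamma$. Writing primes for derivatives along $\gamma$, we have
\[
0<\langle S_w\gamma',\gamma'\rangle\le 2ww''+w^2-(w')^2=4y^3\bigl(y''+\tfrac14y\bigr).
\]
Hence
\begin{equation}\label{sturm}
y(t)\ge y(0)\cos\tfrac t2+2y'(0)\sin\tfrac t2\qquad\text{for }|t|\le\pi,
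\end{equation}
because the difference of the two sides is $2\int_0^t\sin\frac{t-s}2\,(y''+\frac14y)(s)\,ds$. Taking $t=\pi$ and using $v\le1$ gives $|\nabla v|\le\frac12$.

Next choose $\gamma$ with $\gamma(0)=x$ and $\gamma(d)=p$, where $0\le d\le\pi$. For $t=d$ and $t=d-\pi$, \eqref{sturm} gives
\[
\epsilon\ge v(x)\cos\tfrac d2+2y'(0)\sin\tfrac d2,\qquad
1\ge v(x)\sin\tfrac d2-2y'(0)\cos\tfrac d2 .
\]
Eliminating $y'(0)$, we get $v(x)\le\epsilon\cos\frac d2+\sin\frac d2\le\epsilon+\frac12|x-p|$.

Finally, start $\gamma$ at a maximum point $q$ of $v$. Then $y(0)=1$ and $y'(0)=0$, so \eqref{sturm} says that $v(x)\ge\frac12|x+q|$ for all $x$. In particular $\frac12|p+q|\le\epsilon$, and therefore $v(x)\ge\frac12|x-p|-\epsilon$.
\end{proof}

\subsection{Kazdan--Warner type identity}

\begin{proof}[Proof of Proposition \ref{KW}]
Let $f=\det S_w$, and consider the $C^1$ map
\[
Z=2\nabla w+\frac{w^2-|\nabla w|^2}{w}\,x:\ \Sp\to\R^3 .
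\]
(Up to a constant factor, $Z$ is the spatial part of the second null normal of the surface $(1,x)/w$ in the light cone; cf.\ \cite{PRR}. We do not need this.) For a tangent vector $e$, the derivative of $\nabla w$ in $\R^3$ is $\nabla^2w\,e-(e\cdot\nabla w)x$. Hence
\[
dZ(e)=w^{-1}S_we-w^{-2}(S_we\cdot\nabla w)\,x .
\]
Let $e_1,e_2$ be orthonormal eigenvectors of $S_w$ with $e_1\times e_2=x$, and let $w_i=e_i\cdot\nabla w$. Then
\[
dZ(e_1)\times dZ(e_2)=\frac f{w^2}\Bigl(e_1-\frac{w_1}wx\Bigr)\times\Bigl(e_2-\frac{w_2}wx\Bigr)=\frac f{w^2}\Bigl(x+\frac{\nabla w}w\Bigr).
\]
The components of the left side are the densities of the forms $dZ^j\wedge dZ^k$. These have integral zero, by Stokes' theorem and smooth approximation of $Z$. Since $\Delta x=-2x$, we have $\int\nabla h=2\int hx$ for $h\in C^1(\Sp)$. With $h=fw^{-2}$ this gives
\[
\int w^{-2}\nabla f=2\int\frac f{w^2}\Bigl(x+\frac{\nabla w}w\Bigr)=0 .\qedhere
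\]
\end{proof}

\subsection{Weyl type estimate}

\begin{proof}[Proof of Proposition \ref{Weyl}]
By (E1), $w\in W^{4,3}\subset C^3$. Write $\tilde g=w^{-2}g$ and $A=A_{\tilde g}$. The Gaussian curvature of $\tilde g$ is
\[
w^2(1+\Delta\ln w)=w\Delta w+w^2-|\nabla w|^2=\tfrac12H .
\]

We first check that $A$ is a Codazzi tensor for $\tilde g$, a fact also proved in \cite{LLL}. Its trace-free part is $A^\circ=w^{-1}(2\nabla^2w-\Delta w\,g)$, and on the unit sphere
\begin{equation}\label{div}
\dv(2\nabla^2w-\Delta w\,g)=d(\Delta w+2w).
\end{equation}
On trace-free symmetric tensors in dimension two, $\dv_{\tilde g}=w^2\dv$. Therefore
\[
\dv_{\tilde g}A^\circ=w\,d(\Delta w+2w)-2\nabla^2w(\nabla w,\cdot)+\Delta w\,dw=\tfrac12dH .
\]
So $\dv_{\tilde g}A=dH$, which in dimension two is the Codazzi equation.

In this paragraph, indices refer to a $\tilde g$-orthonormal frame and to the connection of $\tilde g$, and $(A^{ij})$ is the inverse of $(A_{ij})$. By the Codazzi equation and the Ricci identity, almost everywhere
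\[
A_{ij,kk}=A_{ik,jk}=H_{ij}+\tfrac12H\,(2A_{ij}-H\delta_{ij}).
\]
Since $\ln\det$ is concave, $w^2\Delta\ln f=\Delta_{\tilde g}\ln f\le A^{ij}A_{ij,kk}$. As $A^{ii}=H/f$, it follows that
\[
A^{ij}H_{ij}\ge\frac{H(H^2-4f)}{2f}+w^2\Delta\ln f\quad\text{a.e.}
\]
The right side is continuous. If it were positive at a maximum point of $H$, then $H$ would be constant near that point by (E2), and the left side would vanish there. This contradiction proves \eqref{Weylineq}.

If $f=1$, then \eqref{Weylineq} gives $\lambda_1+\lambda_2\le2$ everywhere, while $\lambda_1\lambda_2=1$. So $S_w=I$ and $A^\circ=0$. By \eqref{div}, $\Delta w+2w$ is constant, that is, $w=c-\xi\cdot x$ with $c>0$. For such functions \eqref{S} gives $S_w=(c^2-|\xi|^2)I$, and the last assertion follows.
\end{proof}

\section{Compactness result}\label{sec:cpt}

\subsection{Concentrating admissible functions}
Define
\[
b(w)=\int w^{-2}x,\qquad N(x)=\nabla K(x)-\Delta K(x)\,x .
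\]
By \eqref{nondeg}, $N:\Sp\to\R^3$ has no zero. In the next proposition, the case $s=0$ will give the $C^0$ estimate, and the general case will give the degree.

\begin{prop}\label{key}
There is $\epsilon_0>0$, depending only on $K$, with the following property. If $w$ is admissible and $\min w\le\epsilon_0^2\max w$, then $b(w)\ne0$, and the point $P=b(w)/|b(w)|$ satisfies
\[
G(w)+sN(P)\ne0\qquad\text{for all }s\ge0 .
\]
\end{prop}

\begin{proof}
We may assume $\max w=1$. Let $v,\epsilon,p$ be as in Proposition \ref{profile}, so that $w^{-2}=v^{-4}$. We use polar coordinates $(r,\theta)$ about a point of $\Sp$, where $r\in[0,2]$ is the Euclidean distance to that point and $\theta$ is a unit tangent vector there. The area element is $r\,dr\,d\theta$. All constants and error terms depend only on $K$.

\emph{Step 1: the leading term.} Let $r=|x-p|$. Proposition \ref{profile} and $v\geq\epsilon$ give $\frac15(\epsilon+r)\le v\le\epsilon+r$. Hence
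\[
m:=\int v^{-4}\ge C^{-1}\epsilon^{-2},\qquad \int|x-p|\,v^{-4}\le C\epsilon^{-1}.
\]
It follows that $b(w)/m=p+O(\epsilon)$ and $G(w)/m=\nabla K(p)+O(\epsilon)$. So for small $\epsilon$ we have $b(w)\ne0$, $|P-p|\le C\epsilon$, and
\begin{equation}\label{tan}
G(w)/m=\nabla K(P)+O(\epsilon).
\end{equation}

\emph{Step 2: the component along $P$.} From now on let $r=|x-P|$. Since $|P-p|\le C\epsilon$,
\begin{equation}\label{vP}
|v-\tfrac12r|\le C\epsilon,\qquad v\ge C^{-1}(\epsilon+r).
\end{equation}
Put
\[
Q(x)=(x-P)\cdot\bigl(\nabla K(x)-\nabla K(P)\bigr)=-P\cdot\nabla K(x)-x\cdot\nabla K(P).
\]
By the choice of $P$ we have $b(w)\cdot\nabla K(P)=0$. Hence
\[
-P\cdot G(w)=\int Qv^{-4}=\int_0^2J(r)\,\frac{dr}r,\qquad
J(r):=\int_{\mathbb S^1}\frac Q{r^2}\Bigl(\frac rv\Bigr)^4d\theta .
\]
Since $K\in C^2$, we have $|Q|\le Cr^2$, and $Q/r^2\to\nabla^2K(P)(\theta,\theta)$ as $r\to0$, uniformly in $P$ and $\theta$. By \eqref{vP}, $|J(r)|\le Cr^4(\epsilon+r)^{-4}$. So the ranges $r\le\epsilon$ and $r\ge1$ contribute $O(1)$. In the remaining range substitute $r=\epsilon^\tau$:
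\[
-P\cdot G(w)=|\ln\epsilon|\int_0^1J(\epsilon^\tau)\,d\tau+O(1).
\]
Fix $\tau\in(0,1)$ and let $\epsilon\to0$. Then $r\to0$, and $r/v\to2$ by \eqref{vP}, so $J(\epsilon^\tau)-16\pi\Delta K(P)\to0$. As $J$ is bounded, dominated convergence gives
\begin{equation}\label{nor}
P\cdot G(w)/|\ln\epsilon|=-16\pi\Delta K(P)+o(1)\qquad\text{as }\epsilon\to0 .
\end{equation}

\emph{Step 3: conclusion.} Suppose $G(w)=-sN(P)$ with $s\ge0$. Then
\[
\nabla K(P)\cdot G(w)\le0,\qquad \Delta K(P)\,P\cdot G(w)\ge0 .
\]
By \eqref{tan} and \eqref{nor}, these inequalities give $|\nabla K(P)|^2+|\Delta K(P)|^2=o(1)$. For small $\epsilon$ this contradicts \eqref{nondeg}.
\end{proof}

\subsection{$C^0$ and $C^2$ estimates}
For $0\le t\le1$ let $K_t=1-t+tK$.

\begin{prop}\label{apriori}
There is $M$, depending only on $K$, such that if $w$ is admissible, $\det S_w=K_t$ for some $t\in[0,1]$, and $G(w)=0$, then $w$ belongs to
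\[
\mathcal O=\bigl\{w\in W^{4,3}(\Sp):\ \|w\|_{W^{4,3}}<M,\ \ w>M^{-1},\ \ S_w>M^{-1}I\bigr\}.
\]
\end{prop}

\begin{proof}
Proposition \ref{key} with $s=0$ gives $\min w>\epsilon_0^2\max w$. By \eqref{S}, $S_w\ge w^2I$ at a minimum point of $w$, and $0<S_w\le w^2I$ at a maximum point. Hence
\[
(\min w)^4\le\max K_t,\qquad(\max w)^4\ge\min K_t .
\]
Together these give $C^{-1}\le w\le C$. Proposition \ref{profile} gives $|\nabla w|\le\max w\le C$, and \eqref{Weylineq} gives $\tr S_w\le C$. Since $\det S_w=K_t$, we obtain $C^{-1}I\le S_w\le CI$. So $\|w\|_{C^2}\le C$, the equation is uniformly elliptic at $w$, and (E1) bounds $\|w\|_{W^{4,3}}$.
\end{proof}

If $u$ is a $C^2$ solution of \eqref{eqn}, then $w=e^{-u/2}$ satisfies $G(w)=0$ by Proposition \ref{KW}. Thus $w\in\mathcal O$, and $u=-2\ln w$ is bounded in $C^2$. This proves the first assertion of Theorem \ref{main}.

\section{Existence result}\label{sec:ex}

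\subsection{The homotopy}
The set $\mathcal O$ is bounded and open in $X=W^{4,3}(\Sp)$, and $X$ embeds compactly in $C^3(\Sp)$. For admissible $w\in X$ and $0\le t\le1$, let
\[
F_t(w)=\det S_w-K_t-(1-t)\,x\cdot G(w).
\]
Note that
\begin{equation}\label{pos}
c\cdot\int w^{-2}\nabla(x\cdot c)=\int w^{-2}|\nabla(x\cdot c)|^2>0\qquad\text{for }c\in\R^3\setminus\{0\}.
\end{equation}
If $F_t(w)=0$ and $c=G(w)$, Proposition \ref{KW} gives
\[
tc+(1-t)\int w^{-2}\nabla(x\cdot c)=0 .
\]
Taking the inner product with $c$ shows that $G(w)=0$, and so $\det S_w=K_t$. By Proposition \ref{apriori}, \emph{all admissible zeros of $F_t$ lie in $\mathcal O$, for every $t\in[0,1]$, including $t=0$.}

To obtain a Leray--Schauder degree we raise the order of the equation, a device due to Li \cite{L89}. Let $(a^{ij})$ be $2w$ times the cofactor matrix of $S_w$, and let
\[
L_w=(a^{ij}\nabla_{ij}-1)(\Delta-1):X\to L^3(\Sp).
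\]
This is an isomorphism by (E2). The fourth derivatives of $w$ cancel in $R_t(w):=(\Delta-1)F_t(w)-L_ww$. Hence $L_w^{-1}R_t(w)\in X$ depends continuously on $t$ and on the admissible function $w\in C^3$. The closure of $\mathcal O$ in $C^3$ is a compact set of admissible functions. So
\[
\Phi_t(w):=L_w^{-1}(\Delta-1)F_t(w)=w+L_w^{-1}R_t(w)
\]
differs from the identity by a compact homotopy on $\overline{\mathcal O}$. It has the same zeros as $F_t$. Therefore
\begin{equation}\label{hom}
\deg(\Phi_1,\mathcal O,0)=\deg(\Phi_0,\mathcal O,0).
\end{equation}

\subsection{Computation of the degree}
Define a smooth map $\Lambda:\R^3\to\R^3$ by $\Lambda(\xi)=G(w_\xi)$. If $\Lambda(\xi)=0$, then $F_0(w_\xi)=0$. So all zeros of $\Lambda$ lie in the bounded open set $\Omega=\{\xi:w_\xi\in\mathcal O\}$.

\begin{lemm}\label{deg1}
$\deg(\Phi_0,\mathcal O,0)=\deg(\Lambda,\Omega,0)$.
\end{lemm}

\begin{proof}
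By Sard's theorem, $\Lambda$ has regular values $a$ arbitrarily close to $0$. For small $a$, replacing $G$ by $G-a$ in $\Phi_0$ and in $\Lambda$ changes neither degree. The equation becomes
\[
\det S_w=1+x\cdot(G(w)-a).
\]
Proposition \ref{KW} and \eqref{pos} force $G(w)=a$. By Proposition \ref{Weyl}, the solutions in $\mathcal O$ are therefore the $w_\xi$ with $\xi\in\Omega$ and $\Lambda(\xi)=a$. It suffices to show that such a zero has index $\sgn\det B$, where $B=D\Lambda(\xi)$.

For any $\zeta\in\R^3$ we have $S_{w_\zeta}=I$. So at $w_\zeta$ the linearization of $\det S_w$ equals that of $\tr S_w=2w^2(1+\Delta\ln w)$, namely
\[
\mathcal L_\zeta\phi=2(w_\zeta^2\Delta+2)(\phi/w_\zeta).
\]
Here $w_\zeta^2\Delta$ is the Laplacian of a metric of curvature one on $\Sp$, so $\ker\mathcal L_\zeta$ has dimension three. Hence it consists of the functions $\phi_\eta=\eta\cdot\partial_\zeta w_\zeta$, $\eta\in\R^3$. For a bounded linear map $\ell:X\to\R^3$, put
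\[
T_{\zeta,\ell}\,\phi=L_{w_\zeta}^{-1}(\Delta-1)\bigl(\mathcal L_\zeta\phi-x\cdot\ell(\phi)\bigr).
\]
This operator is the identity plus a compact operator, and the derivative of our map at the zero $w_\xi$ is $T_{\xi,DG(w_\xi)}$.

We claim that $T_{\zeta,\ell}$ is invertible whenever $\ell$ is injective on $\ker\mathcal L_\zeta$. Indeed, differentiating the identity of Proposition \ref{KW} at $w_\zeta$ gives $\int w_\zeta^{-2}\nabla\mathcal L_\zeta\phi=0$ for all $\phi\in X$. So if $\mathcal L_\zeta\phi=x\cdot\ell(\phi)$, then $\ell(\phi)=0$ by \eqref{pos}. Then $\phi\in\ker\mathcal L_\zeta$, and hence $\phi=0$.

Let $\Pi\phi=-\frac3{4\pi}\int\phi\,x$. Then $\Pi w_\zeta=\zeta$, so $\Pi\phi_\eta=\eta$ for every $\zeta$. On $\ker\mathcal L_\xi$, both $DG(w_\xi)$ and $B\Pi$ send $\phi_\eta$ to $B\eta$. We can therefore move $\ell$ linearly from $DG(w_\xi)$ to $B\Pi$, and then move $\zeta$ from $\xi$ to $0$ with $B$ fixed, through invertible operators. The index is unchanged, and we arrive at
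\[
T_{0,B\Pi}\,\phi=(2\Delta-1)^{-1}\bigl(2(\Delta+2)\phi-x\cdot B\Pi\phi\bigr).
\]
On spherical harmonics of degree $k\ne1$, this is multiplication by $\frac{2k(k+1)-4}{2k(k+1)+1}$, which is negative only for $k=0$. On those of degree one it acts by the matrix $-B/5$. By (D1), the index is $-\sgn\det(-B)=\sgn\det B$.
\end{proof}

\begin{lemm}\label{deg2}
$\deg(\Lambda,\Omega,0)=\deg(\nabla K,\Crit_-(K))-1$.
\end{lemm}

\begin{proof}
Let $\xi=\rho P$ with $P\in\Sp$ and $\rho>0$. Then $w_\xi^{-2}$ is an increasing function of $x\cdot P$, so $b(w_\xi)$ is a positive multiple of $P$. Also $\min w_\xi/\max w_\xi\to0$ as $\rho\to\infty$. For large $\rho$, Proposition \ref{key} shows that the segment from $\Lambda(\rho P)$ to $N(P)$ misses the origin. Since $\Omega$ contains all zeros of $\Lambda$, we get
\[
\deg(\Lambda,\Omega,0)=\deg\nu,\qquad \nu=N/|N|:\Sp\to\Sp .
\]

Neither $\deg\nu$ nor $\deg(\nabla K,\Crit_-(K))$ changes under a $C^2$-small perturbation of $K$. To compare them, we may thus assume that $K$ is a smooth Morse function. The fixed points of $\nu$ are exactly the points of $\Crit_-(K)$, and at such a point $d\nu=I+\nabla^2K/|\Delta K|$. By (D2),
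\[
1+\deg\nu=\sum_{\Crit_-(K)}\sgn\det(-\nabla^2K)=\deg(\nabla K,\Crit_-(K)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $C^2$ estimate was proved in Section \ref{sec:cpt}. By \eqref{hom} and Lemmas \ref{deg1} and \ref{deg2},
\[
\deg(\Phi_1,\mathcal O,0)=\deg(\nabla K,\Crit_-(K))-1 .
\]
If this number is not zero, then $F_1(w)=\det S_w-K$ vanishes for some $w\in\mathcal O$. The function $u=-2\ln w\in C^3(\Sp)$ then solves \eqref{eqn}.
\end{proof}

\end{document}
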